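# Renormalization group and the limits of power counting in the closed-time-path theory of the KPZ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without expanding in the coupling, the large-scale flow of the coarse grained closed-time-path generating functional of the lattice Kardar-Parisi-Zhang equation in $d\ge3$ dimensions, at fixed weak coupling. There is a critical order $n_c$, of the size of the inverse coupling. For $n<n_c$ the connected equal-time $n$-point function at scale $L$ decays as $L^{-(n-1)(d-2)}$. Its amplitude is the sum of the tree diagrams, with the bare viscosity and nonlinearity and an explicit renormalized noise. For $n>n_c$ the perturbative renormalization group fails: all connected functions decay with one and the same exponent, which is set by rare fluctuations of the noise. We obtain this exponent and $n_c$ exactly in terms of the tail exponent of the directed polymer partition function.

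## 1 Introduction

Our aim is to find how far the perturbative renormalization group (RG) describes the coarse grained generating functional of a stochastic field theory. We answer this question, for correlation functions of every order, in the smooth phase of the Kardar-Parisi-Zhang (KPZ) equation [2].

Zanella and Calzetta [1] recovered the dynamical RG of this equation [2,3] by integrating the short modes out of its closed-time-path (CTP) action. Their calculation is of second order in the nonlinearity $\lambda$. It drops a multiplicative noise and a cubic vertex, which are irrelevant by power counting near the trivial fixed point when $d>2$.

At that fixed point the height scales as $L^{1-d/2}$, and so does the running nonlinearity. A connected function with $n$ legs needs at least $n-2$ vertices. The flow therefore predicts that it decays as $L^{-(n-1)(d-2)}$, with an amplitude given by tree diagrams.

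The perturbative flow has been studied to all orders [4], and the functional RG reaches strong coupling through truncations [5]. Rigorous work has concentrated on the Gaussian limit. Magnen and Unterberger [6] proved convergence to the Edwards-Wilkinson equation at small coupling by a Wilsonian expansion. For their regularization they also give the perturbative order of magnitude as an upper bound on higher connected functions at distinct points. The Gaussian limit, with its renormalized noise, is now known in the whole $L^2$ phase [7,8,9].

A second line of work concerns the directed polymer partition function, which has a power-law tail with an exponent $p_*$ [10]. Junk [11] showed that when $p_*<2$, isolated favorable sites change the typical size of its spatial averages. The rare events used below are of the kind he identified. We work at $p_*>d+1$, where they have no effect on typical fluctuations.

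We prove that the prediction of the RG, including its amplitude, is exact for

$$n<n_c=\frac{dp_*-4}{d-2},$$

and false for every $n>n_c$. Above $n_c$ the decay exponent is $dp_*-d-2$, whatever the value of $n$. To our knowledge the amplitudes for $n\ge3$, the saturation of the exponents, and the sharp threshold have not been established before. In particular, for the smeared lattice field, a bound of the type given in [6] cannot hold at all orders at one fixed coupling.

Section 2 introduces the CTP generating functional and states the results. Section 3 writes its connected functions as sums over trees and bounds them. Sections 4 and 5 treat the orders below and above $n_c$, and Section 6 contains some remarks. Appendices A and B prove the main estimate, and Appendix C proves two averaging formulas.

## 2 CTP Approach to the Lattice KPZ Equation

### 2.1 CTP action and generating functional

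Let $d\ge3$. Let $P$ be the operator that averages over the nearest neighbors in $\mathbb Z^d$, and let $P_t(y)$ be the kernel of $P^t$. We regularize the KPZ equation as

$$h_{t+1}=b^{-1}\log\big(Pe^{bh_t}\big)+\eta_{t+1},\qquad h_0=0, \tag{1}$$

with $b>0$. The $\eta_t(x)$ are independent centered Gaussians of variance $2D$.

For a slowly varying field, the increment in (1) is $\nu\nabla^2h+\frac\lambda2(\nabla h)^2+\eta$, with $\nu=1/2d$ and $\lambda=2\nu b$. The dimensionless coupling is

$$\beta^2=2Db^2=\frac{\lambda^2D}{2\nu^2}.$$

The Jacobian of (1) is one, and the CTP action is

$$S_{CTP}=\sum_{t,x}\Big\{\hat h_t\big[h_{t+1}-b^{-1}\log Pe^{bh_t}\big]+iD\,\hat h_t^2\Big\}.$$

We couple $h_{T+1}$, where $T=L^2$ and $L$ is an integer, to a current proportional to

$$f_L(x)=L^{-d}f(x/L).$$

Here $f$ is continuous and decays faster than any power. If its Fourier transform has compact support, the current contains only wave numbers of order $1/L$.

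The coarse grained generating functional of [1] is the full one restricted to such currents. Its logarithm generates the cumulants of $\sum_xf_L(x)h_{T+1}(x)$. By studying these cumulants we retain every term produced by the coarse graining.

### 2.2 The polymer representation

Write $z=(s,y)$ for a space-time site and set

$$\omega_z=\eta_{T+1-s}(y)/\sqrt{2D},\qquad e(z)=e^{\beta\omega_z-\beta^2/2}.$$

We extend $\omega$ to $\mathbb Z^{1+d}$ by independent standard Gaussians. Brackets $\langle\cdot\rangle$ denote the noise average.

Let $E_x$ be the expectation for a simple random walk $S$ started at $x$. Define

$$W_t(x)=E_x\prod_{s=1}^te(s,S_s),\qquad W(x)=W_T(x),$$

and let $W_t(x;y)$ be the contribution of the paths with $S_t=y$. Iterating (1) gives

$$bh_{T+1}=b\eta_{T+1}+\beta^2T/2+\log W .$$

The last kick is Gaussian and independent of $W$. It changes only the variance of the smeared height, by $O(L^{-d})$. We therefore study

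$$X=\sum_xf_L(x)\big[\log W(x)-\langle\log W(x)\rangle\big]$$

and its cumulants $\kappa_n$. Apart from this correction, the cumulants of the height are $b^{-n}\kappa_n$.

Define

$$p_*=\sup\{p:\ \sup_t\langle W_t^p\rangle<\infty\},\qquad G=\sum_{t\ge1}P_{2t}(0),\qquad \beta_2^2=\log(1+1/G).$$

For $\beta<\beta_2$ we use three known facts.

**(K1)** Let $N_t$ count the meetings of two independent walks from the origin at times $1,\dots,t$. The meetings form a transient renewal process, and [12]

$$E\,e^{aN_\infty}=\frac1{1-(e^a-1)G}\quad(a<\beta_2^2),\qquad E\big[e^{\beta^2N_t};S_t=S_t'\big]\le Ct^{-d/2}.$$

The last expectation equals $\sum_y\langle W_t(0;y)^2\rangle$.

**(K2)** $\operatorname{Prob}(\log W_t\le-u)\le Ce^{-u^2/C}$, uniformly in $t$ [13]. Thus all negative moments of $W_t$ are bounded.

**(K3)** $\operatorname{Prob}(\sup_{t,y}W_t(0;y)>u)\asymp u^{-p_*}$ as $u\to\infty$ [10, Theorem 2.1].

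For $\beta<\beta_2$ the tail exponent satisfies

$$1+\frac{\beta_2^2}{\beta^2}\le p_*\le1+\frac{2\log 2d}{\beta^2}. \tag{2}$$

The lower bound follows from Nelson's hypercontractive inequality. For $p\ge2$ it bounds $\|W_t\|_p$ by the $L^2$ norm of the partition function at coupling $\beta\sqrt{p-1}$. The upper bound follows by keeping a single path, which gives $\langle W_t^p\rangle\ge(2d)^{-pt}e^{\beta^2p(p-1)t/2}$.

### 2.3 The classical theory and statement of the results

Let $B$ be Brownian motion with generator $\nu\nabla^2$, and put

$$U[\xi]=\int dx\,f(x)\,\log E_x\exp\int_0^1\xi(t,B_t)\,dt .$$

This is the smeared solution, at unit time, of $\partial_tu=\nu\nabla^2u+\nu(\nabla u)^2+\xi(1-t,\cdot)$ with flat initial data.

Given a tree $\tau$ on $\{1,\dots,n\}$, place $\delta^kU/\delta\xi^k|_{\xi=0}$ at each vertex of degree $k$. Integrate one space-time point for each edge, and call the result $C_\tau$. Set

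$$C_n[f]=\sum_\tau C_\tau .$$

Then $\sum_n\theta^nC_n/n!$ is the formal stationary value of $\theta U[\xi]-\frac12\int\xi^2$. In other words, $C_n$ is the sum of the connected tree diagrams of the continuum CTP action, as generated by weak noise theory [14]. For example, $C_2=\int_0^1dt\int(e^{t\nu\nabla^2}f)^2$.

**Theorem.** *Let $d\ge3$ and $\beta>0$, and assume $p_*>d+1$. By (2), this holds if $\beta^2<\beta_2^2/d$. Define*

$$\zeta=dp_*-d-2,\qquad n_c=1+\frac{\zeta}{d-2},$$

$$g_L=\beta_{\rm eff}^2L^{2-d},\qquad \frac1{\beta_{\rm eff}^2}=\frac1{e^{\beta^2}-1}-G .$$

*The following hold as $L\to\infty$.*

*(I) For every integer $2\le n<n_c$,*

$$\kappa_n=g_L^{\,n-1}\big(C_n[f]+o(1)\big).$$

*(II) If $f\ge0$ and $f\not\equiv0$, then for every integer $n>n_c$,*

$$\kappa_n=L^{-\zeta+o(1)}.$$

*(III) For the same $f$ and every real $q\ge2$,*

$$\langle|X|^q\rangle=L^{-\min\{q(d-2)/2,\ \zeta\}+o(1)}.$$

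In $3+1$ dimensions, $\zeta=3p_*-5$ and $n_c=3p_*-4>8$. The case $n=2$ of (I) reproduces the variance of the Gaussian limit in [8].

Below, $\varepsilon>0$ is arbitrarily small and may change from line to line. We write $A\lesssim B$ for $A\le CB$, with $C$ independent of $L$. A quantity is *negligible* if it is $O(L^{-q})$ for every $q$.

## 3 The Coarse Grained Generating Functional

### 3.1 Expansion in trees

Let $\mu_x$ be the polymer measure, which gives a path from $x$ the weight $W(x)^{-1}\prod_{z\in S}e(z)$ relative to the free walk. Here a path is identified with its $T$ space-time sites. Let $1_z$ indicate that $z\in S$, and let semicolons denote joint cumulants. The derivatives of $X$ with respect to the noise are

$$\partial^kX(z_1,\dots,z_k)=\beta^k\sum_xf_L(x)\,\mu_x(1_{z_1};\dots;1_{z_k}). \tag{3}$$

These tensors have Euclidean norms $|\partial^kX|$ whose moments are all bounded uniformly in $L$. To see this, note that $\mu\le\mu^{1/2}$. The Cauchy-Schwarz inequality, (K1) and (K2) then give

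$$\langle\mu_x^{\otimes2}(N_T\ge j)\rangle\le\langle W^{-2}\rangle^{1/2}\,E[e^{\beta^2N_T};N_T\ge j]^{1/2}\lesssim e^{-cj}.$$

Each cumulant in (3) is a combination of tensor products of moments $\mu_x(1_{z_1}\cdots1_{z_j})$. The squared norm of such a moment is $\mu_x^{\otimes2}(N_T^j)$, which proves the claim. These bounds also extend the Gaussian identities below from compactly supported $f$ to our class.

For a tree $\tau$ on $n$ vertices, with degrees $k_i$, and noises $\omega^1,\dots,\omega^n$, define

$$\mathcal T_\tau=\sum_{(z_e)_{e\in\tau}}\ \prod_{i=1}^n\partial^{k_i}X(\omega^i)(z_e:e\ni i).$$

The forest formula of Brydges-Kennedy and Abdesselam-Rivasseau [15] states that

$$\kappa_n=\sum_\tau\int_{[0,1]^{n-1}}\prod_{e\in\tau}dw_e\ \langle\mathcal T_\tau\rangle_w . \tag{4}$$

In $\langle\cdot\rangle_w$ the noises are jointly Gaussian, each is standard, and different sites are independent. The correlation of $\omega^i_z$ and $\omega^j_z$ is the smallest $w_e$ on the path joining $i$ to $j$. Formula (4) is exact, since each vertex contains the full nonlinear dynamics.

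### 3.2 Size of the trees

Choose a root, and eliminate the other vertices starting from the leaves. If $i$ has children $j_1,\dots,j_k$, set

$$\phi_i(z)=\sum_xf(x/L)\,\mu_x^i(A_{j_1};\dots;A_{j_k};1_z),\qquad A_i(S)=L^{-2}\sum_{z\in S}\phi_i(z). \tag{5}$$

Superscripts indicate which noise is used. Then

$$\mathcal T_\tau=(\beta^2L^{2-d})^{n-1}\sum_xf_L(x)\,\mu_x^{\rm root}(A_{j_1};\dots;A_{j_k}), \tag{6}$$

where the $j$'s are now the children of the root.

Define the density of polymers, and its largest sum along a nearest-neighbor path, by

$$\rho(z)=\sum_x|f(x/L)|\,\mu_x(1_z),\qquad \Theta=L^{-2}\sup_S\sum_{z\in S}\rho(z).$$

Expanding the cumulant in (5) into moments gives

$$|\phi_i|\lesssim\rho^i\prod_j\|A_j\|_\infty,\qquad \|A_i\|_\infty\lesssim\Theta^i\prod_j\|A_j\|_\infty, \tag{7}$$

with the products running over the children of $i$. Thus a single random variable controls trees of all orders.

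Our main estimate, proved in Appendices A and B, is the following. For $d+1<p<p_*$ and $\varepsilon>0$, there is a variable $\Xi\ge0$ such that

$$\langle\Xi^p\rangle\lesssim L^{d+2+\varepsilon},\qquad \Theta\le L^\varepsilon(1+L^{-2}\Xi), \tag{8}$$

where the second inequality holds outside an event of negligible probability.

Put $\hat\Theta=\min(1,L^{2-d}\Theta)$. For $m<p$, Jensen's inequality and $p>(d+2)/2$ give $\langle(L^{-d}\Xi)^m\rangle\lesssim L^{-m(d-2)}$. For $m\ge p$ we use $\min(1,L^{-d}\Xi)^m\le L^{-dp}\Xi^p$. Taking $p$ close to $p_*$, we find

$$\langle\hat\Theta^m\rangle\lesssim L^\varepsilon\big(L^{-m(d-2)}+L^{-\zeta}\big)\qquad(m>0).$$

If every $L^{2-d}\Theta^i\le1$, we bound the tree by (6) and (7). Otherwise we use $|\mathcal T_\tau|\le\mathcal B:=\prod_i|\partial^{k_i}X(\omega^i)|$. In both cases

$$|\mathcal T_\tau|\lesssim(1+\mathcal B)\max_i(\hat\Theta^i)^{n-1}.$$

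All moments of $\mathcal B$ are bounded. Hölder's inequality, with the exponent of the second factor close to one, now gives

$$\langle|\mathcal T_\tau|^r\rangle\lesssim L^\varepsilon\big(L^{-r(n-1)(d-2)}+L^{-\zeta}\big)\qquad(r>0). \tag{9}$$

This holds for any joint law of the standard noises $\omega^i$.

By (4), the right side of (9) with $r=1$ bounds $|\kappa_n|$. This is the upper bound in (II).

The quantity $|\partial X|^2$ is a tree with two vertices. The Gaussian Poincaré inequality in $L^q$ therefore gives

$$\langle|X|^q\rangle\lesssim\langle|\partial X|^q\rangle\lesssim L^\varepsilon\big(L^{-q(d-2)/2}+L^{-\zeta}\big), \tag{10}$$

which is the upper bound in (III).

## 4 Renormalization Group Below the Critical Order

We now evaluate the trees. Call a nonnegative random variable $Z$

- *tame* if, for every $\varepsilon>0$, $\operatorname{Prob}(Z>L^\varepsilon)$ is bounded by a negative power of $L$;
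- *small* if $\operatorname{Prob}(Z>L^{-\delta})\lesssim L^{-\delta}$ for some $\delta>0$.

A tame variable times a positive power of a small one is small. All estimates in this section are uniform in $w$. By (7) and (8), every $\|A_i\|_\infty$ is tame.

We shall also use

$$R=\sup_x\frac{|f(x/L)|^{1/2}}{W(x)}.$$

By (K2), $\langle R^q\rangle\lesssim L^d$ for all $q$. Hence $R\le L^\varepsilon$ outside an event of negligible probability. It follows that $\sum_x|f_L(x)|Z_x$ is small whenever $Z_x\ge0$ and $\sup_x\langle W(x)Z_x\rangle\lesssim L^{-\delta}$.

Let $K=\lfloor L^{1/4}\rfloor$. Let $Y_K(z)$ be the partition function of a two-sided walk through $z=(s,y)$, using the noise at times $s-K,\dots,s+K$.

Call a functional $L^{-2}\sum_{z\in S}\phi(z)$ *simple* if $\phi$ is deterministic and bounded uniformly in $L$. Let $\Psi$ be a product of a fixed number of simple functionals. Appendix C shows that, for some $\delta>0$,

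$$\big\langle W(x)|\mu_x(\Psi)-E_x\Psi|\big\rangle+L^{-2}\sum_z\big\langle W(x)\,|\mu_x(\Psi1_z)-Y_K(z)E_x(\Psi1_z)|\big\rangle\lesssim L^{-\delta}. \tag{11}$$

It also shows that, if $Y_K'$ is built from a second noise having correlation $w$ with the first, then for such $\phi$

$$\Big\langle W(x)\,\mu_x\Big(\Big|L^{-2}\sum_{z\in S}\big(Y_K'(z)-c(w)\big)\phi(z)\Big|\Big)\Big\rangle\lesssim L^{-\delta}, \tag{12}$$

where

$$c(w)=\frac{e^{\beta^2w}}{[1-(e^{\beta^2w}-1)G]^2}.$$

Define deterministic counterparts of (5). Let $\phi_i^0$ be obtained by replacing $\mu_x^i$ with the free walk and each $A_j$ with $A_j^0$, where

$$A_i^0(S)=c(w_i)\,L^{-2}\sum_{z\in S}\phi_i^0(z).$$

Here $w_i$ is the weight of the edge from $i$ to its parent $i'$. Since $\sum_xP_s(y-x)=1$, each $\phi_i^0$ is bounded, and each $A_i^0$ is simple.

We claim that

$$\sum_x|f_L(x)|\,\mu_x^{i'}\big(|A_i-A_i^0|\big)\quad\text{is small.} \tag{13}$$

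Assume this for the children of $i$. Put $\Delta=\phi_i-Y_K^i\phi_i^0$, and use the normalized norms $\|\Delta\|_q^q=L^{-d-2}\sum_z|\Delta(z)|^q$. The proof has three steps.

*(i) $\|\Delta\|_1$ is small.* Replace the $A_j$ in (5) by $A_j^0$, one at a time. Every path has $L^2$ sites, so each replacement costs a tame factor times the quantity (13) for $j$. Next expand the cumulant into moments. Each term is a product of factors $\mu_x^i(\Psi)$ and one factor $\mu_x^i(\Psi1_z)$. Replacing these successively by means of (11) produces $Y_K^i\phi_i^0$, with a small error.

*(ii) $\|\rho^{i'}\|_3$ and $\|\Delta\|_3$ are tame.* By Eq. (B1), $\rho\lesssim RY$, where $\langle Y^3\rangle$ is bounded, and the mean mass of $\rho$ at $|y|>L^{1+\varepsilon}$ is negligible. So $\|\rho\|_3$ is tame, and by (7) so is $\|\phi_i\|_3$. Finally, $\langle Y_K^3\rangle$ and $\|\phi_i^0\|_3$ are bounded.

*(iii)* Replacing $\phi_i$ by $Y_K^i\phi_i^0$ in $A_i$ changes (13) by at most

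$$L^{-d-2}\sum_z\rho^{i'}(z)|\Delta(z)|\le\|\rho^{i'}\|_3\,\|\Delta\|_3^{1/2}\,\|\Delta\|_1^{1/2},$$

which is small. Equation (12) then replaces $Y_K^i$ by $c(w_i)$. This proves (13).

At the root we use (13) and the first part of (11), and obtain

$$\frac{\mathcal T_\tau}{(\beta^2L^{2-d})^{n-1}}=C_\tau^{(L)}\prod_{e\in\tau}c(w_e)+\mathcal E, \tag{14}$$

with $|\mathcal E|$ small. Here $C_\tau^{(L)}$ is the same tree evaluated with free walks.

We have $C_\tau^{(L)}\to C_\tau$. Indeed, apply the local central limit theorem and the invariance principle for walks and bridges, from the leaves to the root. The bounded functions $\phi_i^0(L^2t,Ly)$ converge to their Brownian counterparts, locally uniformly for $t>0$. The parity constraint halves the number of terms in the sum over $x$ and doubles the kernel, so it has no effect.

The condition $n<n_c$ enters only now. It allows us to choose $r>1$ with $r(n-1)(d-2)<\zeta$. By (9), $\langle|\mathcal E|^r\rangle\lesssim L^\varepsilon$ for every $\varepsilon$. Since $|\mathcal E|$ is small, Hölder's inequality gives $\langle|\mathcal E|\rangle\to0$.

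Insert (14) into (4). With $\sigma=e^{\beta^2w}-1$, each edge contributes

$$\beta^2\int_0^1c(w)\,dw=\int_0^{e^{\beta^2}-1}\frac{d\sigma}{(1-\sigma G)^2}=\beta_{\rm eff}^2 .$$

This proves (I). In terms of the height,

$$b^{-n}\kappa_n=\Big(\frac{\lambda}{2\nu}\Big)^{n-2}\big(2D_{\rm eff}L^{2-d}\big)^{n-1}\big(C_n[f]+o(1)\big),\qquad D_{\rm eff}=D\,\frac{\beta_{\rm eff}^2}{\beta^2}.$$

## 5 Renormalization Group Above the Critical Order

Throughout this section, $f\ge0$ and $f\not\equiv0$.

### 5.1 Rare fluctuations

We first show that

$$\operatorname{Prob}(X\ge1)\gtrsim L^{-\zeta-\varepsilon}. \tag{15}$$

By the Paley-Zygmund inequality, any convex combination of partition functions $W_t$ is at least $1/2$ with probability at least some $c>0$. We use this twice.

By (K3), we can fix $u_0>1$ and $t_0$ such that

$$\operatorname{Prob}\Big(\max_{t\le t_0,\,y}W_t(0;y)\ge u_0\Big)\ge u_0^{-p_*-\varepsilon}.$$

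Restart at the first point where this happens, and repeat until the accumulated weight exceeds $2u$. The strong Markov property gives

$$\operatorname{Prob}(W_\ell\ge u)\gtrsim u^{-p_*-\varepsilon},\qquad \ell=O(\log u).$$

Take $u=L^{d+\varepsilon}$. Choose sites $z=(s,y)$ on a grid of spacing $3\ell$ in the region $T/4\le s\le T/2$, $|y|\le L$. Let $\mathcal A_z$ be the event that the $\ell$-step partition function started from $z$ is at least $u$.

These events are independent. The sum $\Sigma$ of their probabilities satisfies $\Sigma\gtrsim L^{-\zeta-\varepsilon}$. Markov's inequality with $d+1<p<p_*$ shows that $\Sigma\to0$.

Conditionally on $\mathcal A_z$, we have the following.

a) With probability at least $c$, the partition function from $z$ to time $T$ is at least $u/2$.

b) Fix a ball of radius of order $L$ that carries a positive fraction of the mass of $f_L$. For $x$ in this ball with the right parity, $W_s(x;y)$ has mean at least $cL^{-d}$. By (A2), its $L^2$ norm is $O(L^{-d})$. The Paley-Zygmund inequality shows that, with probability at least $c$, the set of $x$ with $W_s(x;y)\ge cL^{-d}$ has $f_L$-mass at least $c$. This event involves only earlier noise, so it is independent of (a).

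c) The variable $\sum_xf_L(x)\max(0,-\log W(x))$ is decreasing in $\omega$, and its mean is bounded by (K2). The event $\mathcal A_z$ is increasing. By Harris' inequality, the variable exceeds $M$ with conditional probability at most $C/M$.

Fix $M$ large. With conditional probability bounded below, the events in (a) and (b) occur and the variable in (c) is at most $M$. Then $W(x)\ge cL^\varepsilon$ on the set in (b). Since $\langle\log W\rangle\le0$, we get

$$X\ge c\log(cL^\varepsilon)-M\ge1$$

for large $L$. Bonferroni's inequality gives $\operatorname{Prob}(X\ge1)\ge c\Sigma-\Sigma^2$, which proves (15).

Together with $\langle|X|^q\rangle\ge\kappa_2^{q/2}$ and (I), this gives the lower bound in (III).

### 5.2 The connected functions

A cumulant involves cancellations between moments, so (15) does not yet imply (II). We now show that the rare events survive these cancellations.

Following Nourdin and Peccati [16], let $\Gamma_0=X$ and

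$$\Gamma_k(\omega)=\int_0^1dw\,\big\langle\partial X(\omega)\cdot(\partial\Gamma_{k-1})(w\omega+\sqrt{1-w^2}\,\omega')\big\rangle_{\omega'},$$

where $\omega'$ is an independent noise. Then $\kappa_{k+1}=k!\langle\Gamma_k\rangle$. For smooth $v$ whose derivatives grow at most polynomially,

$$\langle Xv(X)\rangle=\sum_{j=1}^{n-2}\frac{\kappa_{j+1}}{j!}\langle v^{(j)}(X)\rangle+\langle\Gamma_{n-1}v^{(n-1)}(X)\rangle. \tag{16}$$

Each step of the recursion attaches one leaf. Hence $\Gamma_{n-1}$ is an average, of bounded total weight, of trees $\mathcal T_\tau$ on $n$ vertices. Every vertex carries a standard noise, and one leaf carries $\omega$ itself. In particular, (9) applies to these trees.

Fix $q\ge2\zeta/(d-2)$, and put

$$a=L^{-\delta},\qquad \delta=\frac{d-2}{2q}\le\frac{d-2}4 .$$

Let $0\le\chi\le1$ be smooth, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Define

$$v(x)=x^{n-1}\chi(x/a),\qquad \tilde v(x)=x^{n-1}-v(x).$$

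Apply (16) to $x^{n-1}$ and to $v$, and subtract:

$$\kappa_n=\langle X\tilde v(X)\rangle-\sum_{j=1}^{n-2}\frac{\kappa_{j+1}}{j!}\langle\tilde v^{(j)}(X)\rangle+\langle\Gamma_{n-1}v^{(n-1)}(X)\rangle. \tag{17}$$

We consider the three terms in turn.

*The first term.* The region $X>0$ contributes at least $\operatorname{Prob}(X\ge1)$. The region $X\le-a$ is negligible, by the following argument of Talagrand, also used in [13].

By (10), the set

$$\{X\ge-a/2,\ |\partial X|\le L^{-(d-2)/3}\}$$

has probability at least $1/2$ for large $L$. Since $X$ is convex in $\omega$, any point with $X\le-a$ lies at distance at least $\frac12L^{(d-2)/12}$ from this set. Gaussian concentration makes the probability of such points negligible. Thus the first term is $\gtrsim L^{-\zeta-\varepsilon}$.

*The second term.* We have $|\tilde v^{(j)}(x)|\lesssim a^{-q}|x|^{q+n-1-j}$ and $|\kappa_{j+1}|\lesssim L^{2-d+\varepsilon}$. By (10), this term is $O(L^{-\zeta-(d-2)/2+\varepsilon})$.

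*The third term.* Here $|v^{(n-1)}|\lesssim1_{|x|\le2a}$. We must show that the trees are smaller when $X$ is restricted to this interval.

Fix an integer $m\ge2$ with $(m-1)(d-2)\ge\zeta$. Let $\bar X$ be $X$ clipped to $[-2a,2a]$, and let $\partial^*$ be the Gaussian adjoint of $\partial$. Integration by parts gives

$$\big\langle|\partial X|^{2m};\,|X|\le2a\big\rangle=\big\langle\bar X\,\partial^*(|\partial X|^{2m-2}\partial X)\big\rangle\lesssim a\,\big\langle|\partial X|^{2m-2}\big(|\partial^*\partial X|+|\partial^2X|\big)\big\rangle .$$

By Meyer's inequalities [17] and Section 3.1, the last factor has bounded moments of all orders. Hölder's inequality and (10) bound the right side by $aL^{-\zeta+\varepsilon}$.

With $\delta'=\delta/4m$, it follows that

$$\operatorname{Prob}\big(|\partial X|>L^{-\delta'},\ |X|\le2a\big)\lesssim L^{-\zeta-\delta/2+\varepsilon}.$$

The trees have bounded moments, so this event contributes $O(L^{-\zeta-\delta/2+\varepsilon})$ to the third term.

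It remains to consider $|\partial X(\omega)|\le L^{-\delta'}$. The leaf carrying $\omega$ then gives $|\mathcal T_\tau|\le L^{-\delta'}\mathcal B'$, where $\mathcal B'$ has bounded moments. Because $n>n_c$, there is $0<\gamma<1$ with $(1-\gamma)(n-1)(d-2)>\zeta$. By (9), the contribution is at most a constant times

$$L^{-\gamma\delta'}\big\langle\mathcal B'^{\,\gamma}|\mathcal T_\tau|^{1-\gamma}\big\rangle\lesssim L^{-\zeta-\gamma\delta'+\varepsilon}.$$

The last two terms of (17) are therefore smaller than the first by a fixed power of $L$. Hence $\kappa_n\gtrsim L^{-\zeta-\varepsilon}$, and (II) is proved.

## 6 Final Remarks

We have established two properties of the coarse grained CTP generating functional.

a) Below $n_c$, the picture obtained in [1] at second order is exact. The running coupling obeys $dg_L/d\log L=(2-d)g_L$. In our regularization, all loops and all generated vertices affect the leading behavior only through $D_{\rm eff}$. The formula for $\beta_{\rm eff}$ has the form obtained by integrating a flow $dg/d\log L=(2-d)g+cg^2$.

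b) Above $n_c$, no finite order of perturbation theory gives the correct decay. By (2), the dominant contribution $L^{-\zeta}$ lies between two expressions of the form $\exp(-C\beta^{-2}\log L)$, whose Taylor series in $\beta$ vanish. Its origin is a region of logarithmic size that amplifies $e^{bh}$ by $L^d$. This has probability about $L^{-dp_*}$, and there are about $L^{d+2}$ places where it can happen.

Several questions are left open. We have used a lattice cutoff, flat initial data and equal-time currents. We have controlled the connected functions, but have not constructed the individual vertices of the sharp-cutoff action. Above $n_c$ we have the exponent but not the amplitude, and if $n_c$ is an integer we have only an upper bound at $n=n_c$. Couplings with $p_*\le d+1$, including the rough phase, are not covered.

## Appendix A

Fix $d+1<p<p'<p_*$. Write $V_t(y)=W_t(0;y)$ and $W_t=\sum_yV_t(y)$. In this appendix $\|\cdot\|_p$ is the norm with respect to the noise, and constants are independent of time.

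### A.1 Point-to-point moments

Related bounds for $p\le2$ are in [18,19]. We need $p$ arbitrarily close to $p_*$.

Set $a_t=\sup_y\|V_t(y)\|_p$. Interpolation between the first and the $p'$-th moment gives $\langle V_t(y)^p\rangle\lesssim P_t(y)^\theta$ for some $\theta>0$. Separating the sites with $|y|>t^{1/2+\varepsilon}$, we obtain for every $q$

$$\sum_y\langle V_t(y)^p\rangle\lesssim(1+t)^{d/2+\varepsilon}a_t^p+(1+t)^{-q}. \tag{A1}$$

We claim that

$$a_t\lesssim(1+t)^{-d/2}. \tag{A2}$$

Fix an integer $k$, and let $t\ge4k$ and $r=t-k$. Let $\tilde V(v)$ be the weight of the paths from $(r,v)$ to $(t,y)$.

By time reversal, $\|\sum_v\tilde V(v)\|_p$ is bounded independently of $k$. Moreover, $m_k=\|\max_v\tilde V(v)\|_p$ tends to zero as $k\to\infty$. This follows by interpolating between the $L^2$ decay in (K1) and the $L^{p'}$ bound.

Put $\Pi_j=P^j\tilde V$. Duhamel's formula reads

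$$V_t(y)=\Pi_r(0)+\sum_{s=1}^r\sum_v(PV_{s-1})(v)\,[e(s,v)-1]\,\Pi_{r-s}(v).$$

Conditionally on $\tilde V$, the double sum is a martingale. Burkholder's inequality gives

$$\|V_t(y)\|_p^2\lesssim t^{-d}+\sum_{s=1}^rb_s,\qquad b_s=\Big\|\sum_v(PV_{s-1})(v)^2\,[e(s,v)-1]^2\,\Pi_{r-s}(v)^2\Big\|_{p/2}.$$

The constants here and below do not depend on $k$.

Let $A=\max_{s<t}(1+s)^{d/2}a_s$. For $s>t/2$, apply Minkowski's inequality conditionally on $\tilde V$, and use $\sum_v\Pi_j^2\le(\max\Pi_j)\sum_v\tilde V$. This gives

$$b_s\lesssim A^2t^{-d}\min\{m_k,(1+r-s)^{-d/2}\}.$$

These terms add up to $O(A^2t^{-d}m_k^{1-2/d})$.

For $s\le t/2$, use $\max\Pi_{r-s}\lesssim t^{-d/2}\sum_v\tilde V$ and $\sum_vV_{s-1}^2\le W_{s-1}\max V_{s-1}$. By (A1),

$$b_s\lesssim t^{-d}\|\max V_{s-1}\|_p\lesssim t^{-d}(1+A)\,s^{-d/2+d/2p+\varepsilon}.$$

This is summable in $s$, because $p>d/(d-2)$.

For a fixed large $k$ we conclude that

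$$(1+t)^da_t^2\le C(1+A)+\tfrac12A^2 .$$

Induction on $t$ proves (A2).

### A.2 Decomposition over scales

Fix a length $t$, and let $\ell_k=\min(2^k,t)$. Define $I_0=W_{\ell_0}$ and

$$I_k=W_{\ell_k}\,1\{W_{\ell_k}>(1+k^{-2})W_{\ell_{k-1}}\}\qquad(k\ge1).$$

The variable $I_k$ depends on at most $2^k$ steps, and it vanishes if $\ell_k=\ell_{k-1}$. We claim that

$$W_t\lesssim\sum_kI_k,\qquad \langle I_k^p\rangle\lesssim2^{-k(p-1)}. \tag{A3}$$

The first inequality follows by iterating $W_{\ell_k}\le(1+k^{-2})W_{\ell_{k-1}}+I_k$.

For the second, write $\ell=\ell_{k-1}=2^{k-1}$ and $\ell'=\ell_k$. Put $\alpha=\ell^{-\varepsilon}$. Say that there is an *atom* at time $s$ if $\max_yV_s(y)>\alpha W_s$.

Suppose first that there is an atom in $[\ell,\ell']$. Conditionally on the noise up to the first such time $s$, Minkowski's inequality bounds the $p$-th moment of $W_{\ell'}$ by $CW_s^p$. This is at most $C\alpha^{-p}\sum_yV_s(y)^p$. By (A1) and (A2), the contribution to $\langle I_k^p\rangle$ is at most

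$$C\alpha^{-p}\sum_{s=\ell}^{2\ell}\sum_y\langle V_s(y)^p\rangle\lesssim\ell^{\,1-d(p-1)/2+(p+1)\varepsilon}\lesssim\ell^{\,1-p}.$$

The last step holds for small $\varepsilon$, because $p>d/(d-2)$.

We now show that growth without an atom is very unlikely. The link between atoms and the replica overlap goes back to [13].

Put $\bar V_s=V_s/W_\ell$ and $M_s=W_s/W_\ell$. Let $\sigma$ be the first time $s\ge\ell$ at which there is an atom, or $M_s>2$, or $s=\ell'$. Before $\sigma$ we have $\max\bar V_s\le2\alpha$ and $\sum_y\bar V_s\le2$.

The predictable bracket of the martingale $M$ on $[\ell,\sigma]$ is $(e^{\beta^2}-1)\,\mathcal Q$, where

$$\mathcal Q=\sum_{\ell\le s<\sigma}\sum_y(P\bar V_s)(y)^2 .$$

Condition on the noise up to a time $r<\sigma$. Decompose two replicas at their first meeting and use (K1). The conditional mean of the part of $\mathcal Q$ with $s\ge r$ is then at most

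$$C\sum_{y}\bar V_r(y)\sum_{j\ge1}(P^{2j}\bar V_r)(y)\lesssim\sum_{j\ge1}\min(\alpha,j^{-d/2})\lesssim\alpha^{1-2/d}.$$

Expanding powers of $\mathcal Q$ in time order gives $\langle\mathcal Q^q\rangle\le q!\,(C\alpha^{1-2/d})^q$. The Burkholder-Rosenthal inequality then gives

$$\|M_\sigma-1\|_q\le C_q\,\alpha^{(d-2)/2d}\qquad\text{for every }q\ge2.$$

If $I_k>0$ and there is no atom in $[\ell,\ell']$, then $M_\sigma-1>k^{-2}$. The probability of this event decays faster than any power of $\ell$. Hölder's inequality with exponent $p'$ shows that its contribution to $\langle I_k^p\rangle$ does too. This proves (A3).

## Appendix B

Here we prove (8). For $z=(s,y)$, let $W^\leftarrow(z)$ and $W^\rightarrow(z)$ be the backward and forward partition functions from $z$, with $s-1$ and $T-s$ steps. Summing over the starting point of the polymer gives

$$\rho(z)\lesssim R\,Y(z),\qquad Y(z)=W^\leftarrow(z)\,e(z)\,W^\rightarrow(z). \tag{B1}$$

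The three factors of $Y$ are independent, so $\langle Y^p\rangle$ is bounded.

As in Section 3.1, $\langle\mu_x(\mathcal A)\rangle\lesssim(E_x1_{\mathcal A})^{1/2}$ for any set of paths $\mathcal A$. Hence the mean mass of $\rho$ outside the box

$$\Lambda=\{1\le s\le T,\ |y|\le L^{1+\varepsilon}\}$$

is negligible. Since $R\le L^\varepsilon$ outside an event of negligible probability, it suffices to bound the sum of $Y1_\Lambda$ along an arbitrary path.

Apply (A3) to both partition functions. This gives

$$Y\lesssim\sum_k\xi_k,\qquad \xi_k(z)=e(z)\sum_{\max(i,j)=k}I_i^\leftarrow(z)\,I_j^\rightarrow(z).$$

There are $O(\log L)$ scales. With $\ell=2^k$, the variable $\xi_k(z)$ depends only on the noise within distance $\ell$ of $z$. By independence and (A3), $\langle\xi_k^p\rangle\lesssim\ell^{1-p}$.

Partition space-time into cubes $Q$ of side $\ell$, and set

$$\hat\xi_k(Q)=\sum_s\ \max_{y:\,(s,y)\in Q}\big(\xi_k1_\Lambda\big)(s,y).$$

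This bounds the sum of $\xi_k1_\Lambda$ along any path inside $Q$. Jensen's inequality gives

$$\langle\hat\xi_k(Q)^p\rangle\le\ell^{p-1}\sum_{z\in Q\cap\Lambda}\langle\xi_k(z)^p\rangle\lesssim|Q\cap\Lambda|. \tag{B2}$$

Define $\Xi=\max_{k,Q}\hat\xi_k(Q)$. Summing (B2) over cubes and scales gives $\langle\Xi^p\rangle\lesssim L^{d+2+\varepsilon}$, which is the first part of (8).

For the second part we use a block argument from the theory of greedy lattice paths [20]. Fix $k$. Let $u$ be a power of two between $1$ and $2\lceil T/\ell\rceil$, and group the cubes into blocks of $u^{d+1}$ cubes.

By (B2),

$$\operatorname{Prob}\big(\hat\xi_k(Q)>u\ell\big)\lesssim(u\ell)^{-p}\ell^{d+1}\le u^{-(d+1)}.$$

So a block contains, on average, a bounded number of cubes with $\hat\xi_k>u\ell$.

The cubes can be split into a bounded number of classes, each consisting of independent variables. By Chernoff's bound, no block contains more than $L^\varepsilon$ such cubes, outside an event of negligible probability. This holds simultaneously for all blocks, levels $u$ and scales $k$.

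A path meets $O(T/u\ell)$ blocks of level $u$. Its sum is therefore bounded as follows.

- Cubes with $\hat\xi_k\le\ell$ contribute $O(T)$.
- Cubes with $u\ell<\hat\xi_k\le2u\ell$ contribute $O(L^\varepsilon T)$ for each $u$.
- At the highest level the path meets $O(1)$ blocks. The remaining cubes therefore contribute $O(L^\varepsilon\Xi)$.

Summing over $O(\log L)$ levels and $O(\log L)$ scales proves (8).

## Appendix C

Here we prove (11) and (12). The first is a version, for path functionals, of the factorization of Sinai and Vargas [18].

Let $m=K^4$. For $|v|\le K$ with the parity of $K$, the simple random walk satisfies

$$\sum_y|P_{m-K}(y-v)-P_m(y)|\lesssim K/\sqrt m=K^{-1}. \tag{C1}$$

In both formulas, the times within $2m$ of $0$ or $T$ contribute $O(m/L^2)$, and we discard them.

### C.1 Factorization at a site

Fix $s$. Write $e^H=\prod_{z\in S}e(z)$. Let $e^{H_K}$ retain only the times in $[1,K]\cup[s-K,s+K]$, and let $N^K$ count the meetings of two replicas in these windows. Then

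$$\sum_y\Big\langle\big|E_x[(e^H-e^{H_K})\Psi1_z]\big|^2\Big\rangle\lesssim E\big[e^{\beta^2N_T}-e^{\beta^2N^K};\,S_s=S_s'\big].$$

The difference on the right vanishes unless there is a meeting outside the windows. Summing over its time and using (K1), we bound the right side by

$$C\sum_{K<r<s-K}r^{-d/2}(s-r)^{-d/2}+Cs^{-d/2}\sum_{j>K}j^{-d/2}\lesssim s^{-d/2}K^{1-d/2}.$$

Apply the Cauchy-Schwarz inequality over $|y-x|\le s^{1/2}L^\varepsilon$. The other sites have negligible total first moment. Thus replacing $H$ by $H_K$ costs $O(L^\varepsilon K^{(2-d)/4})$, after summing over $y$.

Next, remove the times in $[1,m]\cup[s-m,s+m]$ from the simple functionals in $\Psi$. This changes $\Psi$ by $O(m/L^2)$.

Given $S_s=y$, the weight $e^{H_K}$ depends on the path only through its first $K$ increments and the $2K$ increments around $s$. By (C1), conditioning on these increments changes the joint law of $S_s$ and the retained part of the path by $O(K^{-1})$ in total variation. Averaging over the increments independently turns $e^{H_K}$ into $W_K(x)Y_K(z)$. Since $\langle e^{H_K}\rangle=1$ for every path,

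$$\sum_y\Big\langle\big|E_x[e^H\Psi1_z]-W_K(x)Y_K(z)E_x[\Psi1_z]\big|\Big\rangle\lesssim L^{-\delta}.$$

Finally, (K1) gives $\|W(x)-W_K(x)\|_2\lesssim K^{(2-d)/4}$, and $\|Y_K\|_2$ is bounded. We may therefore replace $W_K(x)$ by $W(x)$. Averaging over $s$ proves the second estimate in (11). The first follows by the same steps, with only the window $[1,K]$.

### C.2 Averaging along the polymer

Weighting by $e^H$ defines a probability measure $\mathbb Q$ on $(\omega,\omega',S)$. The left side of (12) is an expectation under $\mathbb Q$.

Under this measure $S$ is a simple random walk. Given $S$, the variables $\omega_z'$ are independent, with unit variance and mean $\beta w1_z$. In particular,

$$\mathbb Q\big[Y_K'(s,S_s)\big]=\langle Y_KY_K'\rangle=:c_K,\qquad \mathbb Q\big[Y_K'(s,S_s)^2\big]=\langle Y_KY_K'^2\rangle\le\langle Y_K^3\rangle\lesssim1 .$$

The replica formula and (K1) give

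$$c_K=e^{\beta^2w}\big(Ee^{\beta^2wN_K}\big)^2=c(w)+O(K^{1-d/2}).$$

Put

$$Z_s=\big(Y_K'(s,S_s)-c_K\big)\,\phi(s,S_s).$$

Given $S$, the mean of the first factor is a function of the $2K$ increments around $s$, and this function has average zero. By (C1), conditioning on those increments changes the law of $S_s$, given the history up to time $s-m$, by $O(K^{-1})$. The conditional mean of $Z_s$ given that history is therefore $O(K^{-1})$.

It follows that $|\mathbb Q[Z_sZ_{s'}]|\lesssim K^{-1}$ when $|s-s'|>2m$, and hence

$$\mathbb Q\Big[\Big(L^{-2}\sum_sZ_s\Big)^2\Big]\lesssim\frac m{L^2}+\frac1K .$$

This proves (12).
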